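\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\theorembodyfont{\sl}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{Definition}[subsection]{Definition}
\newtheorem{Fact}[subsection]{Fact}
\newtheorem{Remark}[subsection]{Remark}

\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof}]}
{~\hspace{\fill}~$\square$\endtrivlist}

\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Qbar}{\ol{\Q}}
\newcommand{\Zbar}{\ol{\Z}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\mathfrak p}

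\title{A short proof of the mod $p$ Andr\'e--Oort theorem\\
for two modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Edixhoven and Richard on
reductions modulo $p$ of CM-points in the plane. A computation at one
branch at infinity takes the place of Galois representations and
Zarhin's isogeny theorem.
\end{abstract}

\section{Introduction}

An irreducible complex plane curve with infinitely many CM-points is
either parallel to an axis or a modular curve. This is due to
Andr\'e~\cite{Andre} and, under the generalised Riemann hypothesis
(GRH), to Edixhoven~\cite{Ed1}. Over $\ol{\F}_p$ every point lifts to a
CM-point, so Edixhoven and Richard~\cite{ER} consider reductions of
whole Galois orbits.

\begin{Definition}
A \emph{CM-point} is a closed point of $\A^2_\Q$ whose two coordinates
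are $j$-invariants of elliptic curves with complex multiplication. Its
\emph{reduction} at a prime $p$ is the reduced fibre over $p$ of its
closure in~$\A^2_\Z$.
\end{Definition}

\begin{Theorem}[Edixhoven--Richard]\label{thm:main}
Suppose that GRH holds for quadratic fields. Let $\Sigma$ be any set of
reductions of CM-points at a fixed prime $p$, and let
$Z\subset\A^2_{\F_p}$ be the Zariski closure of their union. Then each
one-dimensional irreducible component of $Z$ is a fibre of a coordinate
projection, or an irreducible component of the image of $Y_0(n)_{\F_p}$
for some $n\geq1$.
\end{Theorem}

The only earlier proof known to us is that of~\cite{ER}. We keep its
starting point, which comes from \cite{Ed1} and~\cite{Ed2}: GRH gives a
small split prime $\ell$, a Galois orbit lies in its own image under the
Hecke correspondence $T_\ell\times T_\ell$, and B\'ezout's theorem then
limits its size, unless two curves share a component.

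The difficulty is to show that a shared component is special.
In~\cite{ER} this takes the monodromy of the $\ell$-torsion, Goursat's
lemma, the automorphisms of $\mathrm{PSL}_2(\F_\ell)$, semistable
reduction and Zarhin's theorem. We use none of these. To each branch at
infinity of a non-special curve we attach a non-zero rational number,
and we observe that $T_\ell\times T_\ell$ changes its $\ell$-adic
valuation by~$\pm1$. As a curve has finitely many branches at infinity,
only finitely many $\ell$ can produce a non-special shared component
(\S\ref{sec:branches}). Secondly, an elementary lemma on isogenies of
small degree (Lemma~\ref{lem:small}) replaces both Siegel's class number
bound and the induction on the components of~$Z$.

Expansions at infinity were used for CM-points on complex curves by
Andr\'e~\cite{Andre}, and for Hecke-stable subvarieties in
characteristic $p$ by Chai~\cite{Chai}. Bounding a class number from
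below by counting small split primes is a classical idea, and
Lemma~\ref{lem:small} is a variant of it.

\section{Some facts on modular polynomials}

Put $k=\ol{\F}_p$. We write $E_x$ for an elliptic curve with
$j$-invariant $x$ over an algebraically closed field. The facts in this
section are classical; see \cite[Ch.~5 and~15]{Lang} and~\cite{KM}.

The image of $Y_0(n)_k$ in $\A^2_k$ is the zero set of the modular
polynomial $\Phi_n\in\Z[X,Y]$. Let $T(n)$ be the union of the images of
the $Y_0(n/a^2)_k$ with $a^2\mid n$. A geometric point $(x,y)$ lies on
$T(n)$ if and only if there is an isogeny $E_x\to E_y$ of degree~$n$. An
irreducible curve in $\A^2_k$ is \emph{special} if it is a fibre of a
coordinate projection or is contained in some~$T(n)$.

For $\ell\neq p$ prime, $\Phi_\ell$ is symmetric, and monic of degree
$\ell+1$ in each variable. We call $(x',y')$ an
\emph{$\ell$-neighbour} of $(x,y)$ if
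$\Phi_\ell(x,x')=\Phi_\ell(y,y')=0$. These are the points of
$(T_\ell\times T_\ell)(x,y)$.

Let $L=k((t))$, with its valuation~$v$. Every finite extension of $L$ is
again of this form. For $z\in k[[t]]$ not in $k$ we put
\[
e(z)=v(z-z(0))\in\Z_{>0}\,.
\]
If $z$ is a unit and $a$ is a non-zero integer, then $e(z^a)=p^re(z)$,
where $p^r$ is the largest power of $p$ dividing~$a$.

\begin{Fact}\label{fact:cusp}
Let $j(q)=q^{-1}+744+\cdots\in\Z((q))$. For $x\in L$ with $v(x)<0$ there
is a unique $q(x)\in L$ of positive valuation with $j(q(x))=x$, the
\emph{Tate parameter} of~$x$. It satisfies $v(q(x))=-v(x)$. The
identities
\[
\Phi_\ell(j(q),Y)=(Y-j(q^\ell))\prod_{r^\ell=q}(Y-j(r)),
\qquad \Phi_a(j(q),j(q^a))=0
\]
have the following consequences.
\begin{itemize}
\item[(a)] If $x'\in L$ and $\Phi_\ell(x,x')=0$, then $v(x')<0$, and
  $q(x')=q(x)^\ell$ or $q(x')^\ell=q(x)$. In particular
  $v(x')=\ell^{\pm1}v(x)$.
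\item[(b)] If $y\in L$, $v(y)<0$ and $q(x)^a=q(y)^b$ with $a,b\geq1$,
  then $(x,y)$ lies on~$T(ab)$.
\end{itemize}
\end{Fact}

\begin{Fact}\label{fact:finite}
Let $\ell\nmid6p$, and let $y,y'\in k[[t]]\setminus k$ satisfy
$\Phi_\ell(y,y')=0$. Then $e(y')/e(y)$ is a quotient of two divisors
of~$12$.

To see this, recall that the smooth curve $Y_0(\ell)_k$ is a subcover of
the Galois cover $Y(\ell)_k$ of the $j$-line, whose inertia groups are
the groups $\Aut(E)/\{\pm1\}$, of order dividing~$12$
(see~\cite{Igusa}). So the ramification indices of
$j\colon Y_0(\ell)_k\to\A^1_k$ divide~$12$. The same holds for the
second coordinate $j'$, which is $j$ composed with the Atkin--Lehner
involution. After a finite extension of $L$, the point $(y,y')$ lifts to
a $k[[t]]$-point of $Y_0(\ell)_k$, because $j$ is finite. Then
$e(y')/e(y)$ is the quotient of the ramification indices of $j'$ and $j$
at its closed point.
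\end{Fact}

\section{Some facts on CM-points and their reductions}

We fix a ring morphism $\Zbar\to k$, written $a\mapsto\ol a$. All such
morphisms are conjugate under $G_\Q=\Gal(\Qbar/\Q)$. So if $s$ is the
reduction of the CM-point given by $(j_1,j_2)\in\Zbar^2$, then
\[
s(k)=\{(\ol{\sigma j_1},\ol{\sigma j_2}) : \sigma\in G_\Q\}\,.
\]
The \emph{discriminant} of a CM $j$-invariant in $\Zbar$, or of an
ordinary $j$-invariant in $k$, is that of the endomorphism ring of the
corresponding elliptic curve. We use three standard results.
\begin{itemize}
\item[(i)] Only finitely many elements of $k$ are supersingular, and
  only finitely many are ordinary of a given discriminant
  \cite[Ch.~13]{Lang}.
\item[(ii)] Let $j\in\Zbar$ have discriminant $\Delta$. Then $\ol j$ is
  ordinary if and only if $p$ splits in $\Q(\sqrt\Delta)$. In that case
  its discriminant is $\Delta/p^{2r}$, where $p^r$ is the $p$-part of
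  the conductor \cite[Ch.~13, Thm.~12]{Lang}.
\item[(iii)] With the same $j$, let $\ell\nmid\Delta$ be a prime that
  splits in $\Q(\sqrt\Delta)$, and let $\sigma\in G_\Q$ be a Frobenius
  element at any prime of $\Zbar$ above~$\ell$. Then
  $\Phi_\ell(j,\sigma j)=0$ \cite[Thm.~11.36]{Cox}.
\end{itemize}
Given negative discriminants $D_1$ and $D_2$, we call a prime $\ell$
\emph{good} if $\ell\nmid pD_1D_2$ and $\ell$ splits completely in
$\Q(\sqrt{D_1},\sqrt{D_2})$.

\begin{Lemma}\label{lem:orbit}
Let $s$ be the reduction of a CM-point. Suppose that some point of
$s(k)$ has ordinary coordinates, of discriminants $D_1$ and~$D_2$. Then
the same is true of every point of $s(k)$, and for each good prime
$\ell$ every point of $s(k)$ has an $\ell$-neighbour in~$s(k)$.
\end{Lemma}
\begin{proof}
Conjugate $j$-invariants have the same discriminant, so (ii) gives the
first assertion. Write a given point of $s(k)$ as
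$(\ol{j_1},\ol{j_2})$, with $(j_1,j_2)$ in the Galois orbit. By (ii),
the discriminant of $j_i$ is $D_i$ times an even power of~$p$. Hence
(iii) applies to $j_1$ and $j_2$ with the same $\sigma$, and
$(\ol{\sigma j_1},\ol{\sigma j_2})$ is the required neighbour.
\end{proof}

\begin{Lemma}\label{lem:small}
Let $P=(x,y)\in k^2$, with $x$ ordinary of discriminant $-D$. Let $\ell$
and $m$ be distinct primes other than $p$, let $n\geq1$, and suppose
that $4(n\ell m)^2<D$. Let $Q$ be an $\ell$-neighbour and $R$ an
$m$-neighbour of~$P$. Then $Q\neq R$, and if $Q$ and $R$ both lie on
$T(n)$, then so does~$P$.
\end{Lemma}
\begin{proof}
Every element of $\End(E_x)$ outside $\Z$ has degree at least~$D/4$. If
$Q=R$, then $E_x$ has an endomorphism of degree $\ell m$. This is
impossible, as $\ell m$ is less than $D/4$ and is not a square.

If $Q$ and $R$ lie on $T(n)$, then composing isogenies gives
$\alpha,\beta\colon E_x\to E_y$ of degrees $n\ell^2$ and $nm^2$. Let
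$\hat\beta$ be the dual of~$\beta$. The endomorphism $\hat\beta\alpha$
has degree $(n\ell m)^2<D/4$, so it is an integer. After changing the
sign of $\alpha$ if necessary, it equals $n\ell m$. Composing with
$\beta$ gives $nm^2\alpha=n\ell m\beta$, that is, $m\alpha=\ell\beta$.
Choose integers $a,b$ with $a\ell+bm=1$. Then
$\alpha=\ell(a\alpha+b\beta)$, so $a\alpha+b\beta$ is an isogeny
$E_x\to E_y$ of degree~$n$.
\end{proof}

\begin{Lemma}\label{lem:primes}
Assume GRH for quadratic fields, and fix $0<\eps\leq1/5$. If
$D=\max(|D_1|,|D_2|)$ is large enough in terms of $p$ and $\eps$, then
there are at least $D^\eps/\log D$ good primes $\ell\leq D^\eps$.
\end{Lemma}
\begin{proof}
The field $K=\Q(\sqrt{D_1},\sqrt{D_2})$ has degree at most $4$ and
discriminant at most $D^4$ in absolute value. It satisfies GRH, since
its zeta function is the product of Riemann's and of the $L$-functions
of its quadratic subfields. By the effective Chebotarev theorem of
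Lagarias and Odlyzko, in the form \cite[Thm.~4]{Serre}, the number of
primes up to $X\geq2$ that split completely in $K$ is
\[
\mathrm{Li}(X)/[K:\Q]+O\bigl(X^{1/2}\log(DX)\bigr),
\]
with an absolute implied constant. Only $O(\log(pD))$ primes divide
$pD_1D_2$. Now take $X=D^\eps$, and note that
$\mathrm{Li}(X)/4\sim D^\eps/(4\eps\log D)$ and $4\eps<1$.
\end{proof}

\section{Branches at infinity and B\'ezout's theorem}
\label{sec:branches}

\begin{Theorem}\label{thm:hecke}
Let $V\subset\A^2_k$ be a reduced curve of degree $d$, and let $W$ be
the union of its non-special irreducible components. For all but
finitely many primes $\ell$, at most $2d^2(\ell+1)^2$ points of $W(k)$
have an $\ell$-neighbour in~$V(k)$.
\end{Theorem}
\begin{proof}
Let $C$ be a component of $W$, with coordinate functions $x$ and~$y$. By
a \emph{branch} of $C$ we mean a place $b$ of $k(C)$ at which $x$ has a
pole. In the completion of $k(C)$ at $b$, with its normalised valuation
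$v$, put
\[
z=\begin{cases}
y & \text{if } v(y)\geq0,\\
q(x)^{v(y)}\,q(y)^{-v(x)} & \text{if } v(y)<0.
\end{cases}
\]
In the second case $v(z)=0$. In neither case is $z$ in~$k$. In the first
case this holds because $C$ is not a fibre. In the second, an element of
$k^\times$ is a root of unity, so $z\in k$ would put $C$ in some $T(n)$
by Fact~\ref{fact:cusp}(b). We can therefore define
\[
\delta(b)=e(z)/v(x)\in\Q^\times .
\]
This quotient does not change if $e(z)$ and $v(x)$ are computed in a
finite extension of the completion. The components of $W$ have finitely
many branches in all. So it suffices to treat the primes $\ell\nmid6p$
for which every $\delta(b)$ is an $\ell$-adic unit. Fix such an~$\ell$.

We claim that the generic point $(x,y)$ of a component $C$ of $W$ has no
$\ell$-neighbour on $V$ over an algebraic closure of~$k(C)$. Suppose
that $(x',y')$ is one. As $x$ and $y$ are transcendental over $k$, so
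are $x'$ and $y'$. Thus $(x',y')$ is the generic point of a component
$C'$ of $V$ that is not a fibre. Nor is $C'$ contained in any $T(n)$,
for then $C$ would be contained in $T(n\ell^2)$. So $C'$ is a component
of~$W$.

Let $L$ be the completion of $k(x,y,x',y')$ at a pole of $x$, and from
now on let $v$ and $e$ refer to~$L$. By Fact~\ref{fact:cusp}(a) we have
$v(x')=\ell^{\pm1}v(x)$. So this place lies over branches $b$ of $C$ and
$b'$ of $C'$. With $z,z'\in L$ the elements attached to them,
\[
\delta(b')/\delta(b)=\ell^{\mp1}\,e(z')/e(z)\,.
\]
We get a contradiction by showing that $e(z')/e(z)$ is an $\ell$-adic
unit. By Fact~\ref{fact:cusp}(a), $y$ has a pole if and only if $y'$ has
one. If neither does, then $z=y$ and $z'=y'$, and
Fact~\ref{fact:finite} applies. If both do, then by
Fact~\ref{fact:cusp}(a) both $z$ and $(z')^\ell$ lie in the subgroup of
$L^\times$ generated by $q(x)$ and~$q(y)$. The elements of valuation $0$
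in this subgroup form a group of rank at most~$1$. Neither $z$ nor $z'$
is a root of unity, as they are not in~$k$. Hence $z^a=(z')^{a'}$ for
some non-zero integers $a$ and $a'$, and so $e(z')/e(z)$ is a power
of~$p$. This proves the claim.

Let $F$ be an equation of $V$ of degree $d$, and put
\[
G(X,Y)=\prod_{\Phi_\ell(X,x')=0}\ \prod_{\Phi_\ell(Y,y')=0}F(x',y'),
\]
the roots being taken with multiplicity. For fixed $y'$, the product
over $x'$ is symmetric of degree at most $d$ in each root. It is
therefore a polynomial of degree at most $d$ in the coefficients of
$\Phi_\ell(X,\cdot)$, and has degree at most $d(\ell+1)$ in~$X$. It
follows that $G\in k[X,Y]$ has degree at most $d(\ell+1)^2$ in $X$, and
likewise in~$Y$. The zeros of $G$ are the points with an
$\ell$-neighbour on~$V$. By the claim, $G$ vanishes on no component of
$W$, so B\'ezout's theorem gives it at most $d\cdot2d(\ell+1)^2$ zeros
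on~$W$.
\end{proof}

\section{Proof of the main theorem}

We may assume that $Z$ has dimension~$1$. The union of the $s(k)$,
$s\in\Sigma$, is stable under $\Gal(k/\F_p)$, hence dense in~$Z_k$. Each
component of $Z$ is the image of a component of $Z_k$, so it is enough
to show that the one-dimensional components of $Z_k$ are special.

Let $V$ be the reduced curve obtained from $Z_k$ by adding a vertical
line through each isolated point. Let $d$ be its degree and $W$ the
union of its non-special components. Choose $N$ such that every special
component of $V$ is a fibre or lies in $T=T(1)\cup\dots\cup T(N)$.
Suppose that $W$ is not empty.

By density, infinitely many points of $W(k)$ belong to some $s(k)$ with
$s\in\Sigma$. Only finitely many points of $W(k)$ lie on $T$, or have a
coordinate in a given finite set. So by (i) we can choose $s\in\Sigma$
and $P\in s(k)\cap W(k)$ outside $T$, such that the coordinates of $P$
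are ordinary and their discriminants $D_1$ and $D_2$ are both as large
in absolute value as we wish. By Lemma~\ref{lem:orbit}, all points of
$s(k)$ have these discriminants. Once they are large enough, $s(k)$
therefore avoids the finitely many fibres contained in $V$, and
\[
s(k)\subset W(k)\cup T(k)\,.
\]
Switching the coordinates if necessary, we assume
$D:=|D_1|\geq|D_2|$. We estimate the size of $S=s(k)\cap W(k)$ in two
ways, for $D$ large.

For each good prime $\ell\leq D^{1/5}$, Lemma~\ref{lem:orbit} gives an
$\ell$-neighbour $P_\ell\in s(k)$ of~$P$. As $4N^2D^{4/5}<D$,
Lemma~\ref{lem:small} shows that the $P_\ell$ are distinct, and that for
each $n\leq N$ at most one of them lies on~$T(n)$. So all but at most
$N$ of them belong to $S$, and Lemma~\ref{lem:primes} gives
\[
\#S\geq D^{1/5}/\log D-N\,.
\]

By Lemma~\ref{lem:primes} again, some good prime $\ell\leq D^{1/12}$ is
not among the finitely many exceptions in Theorem~\ref{thm:hecke}. By
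Lemma~\ref{lem:orbit}, every point of $S$ has an $\ell$-neighbour in
$s(k)\subset V(k)$. Hence
\[
\#S\leq2d^2(\ell+1)^2\leq8d^2D^{1/6}\,.
\]
The two bounds are incompatible for $D$ large. So $W$ is empty, and
Theorem~\ref{thm:main} is proved.\hfill$\square$

\begin{Remark}
The proof allows conductors divisible by $p$, and this is one reason for
using Lemma~\ref{lem:small}. In \S6 of the arXiv version of~\cite{ER},
modular components are removed by means of the assertion that an
ordinary reduction $s$ which meets $T(n)$ is contained in it. For such
conductors that assertion can fail. Let $K$ be imaginary quadratic with
$pO_K=\pp\pp'$ and $\pp^2$ not principal, and let $E$ over $\Qbar$ have
CM by~$O_K$. Let $H\subset E$ be a subgroup of order $p$ other than
$E[\pp]$ and $E[\pp']$, and consider the pair $(E/E[\pp'],E/H)$. At a
prime above $\pp$ it reduces to $(x^{1/p},x^{1/p})$, and at a prime
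above $\pp'$ to $(x^p,x^{1/p})$, where each time $x$ is the reduction
of~$j(E)$. As $\pp^2$ is not principal, $x\notin\F_{p^2}$. So the first
point lies on $T(1)$ and the second does not.
\end{Remark}

\begin{Remark}
GRH enters only through Lemma~\ref{lem:primes}. That lemma also holds if
the zeta functions of all quadratic fields are free of zeros in one
half-plane $\mathrm{Re}(s)>\theta$ with $1/2\leq\theta<1$, because the
explicit formula \cite[\S\S19--20]{Dav} then gives the error term
$O(X^\theta\log^2(DX))$ in its proof. The preprint~\cite{OpenAI}
announces this with $\theta=7/8$, which would make
Theorem~\ref{thm:main} unconditional. We have not checked that preprint,
and nothing above depends on it.
\end{Remark}

\end{document}
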